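\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Hils}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
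\DeclareMathOperator{\symb}{symb}

\begin{document}

\title[The restriction problems of Fell and Rieffel]{The restriction problems of Fell and Rieffel for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full $\Cst$-algebra of a discrete subgroup of a connected simple Lie group~$G$ with finite centre embeds canonically into the multiplier algebra of $\Cst(G)$ if and only if the subgroup is amenable. The canonical map also fails to be injective for all Zariski dense subgroups of semisimple Lie groups without compact factors. We determine which Lie groups, with any number of components, and which pro-Lie groups have Fell's weak Frobenius property (WF2). We deduce that (WF2) is strictly stronger than his property (WF3).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group and let $H$ be a closed subgroup. Restriction of unitary representations is implemented by a $^*$-homomorphism
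\[
  j_H\colon \Cst(H)\to\Mult(\Cst(G)).
\]
Rieffel~\cite{Rieffel} raised the question of its injectivity. Fell~\cite{Fell} had studied the same issue as a weak form of Frobenius reciprocity. His property (WF3) says that $j_H$ is injective for all~$H$. His property (WF2) asks for more: every irreducible representation of a closed subgroup is weakly contained in the restriction of the representation that it induces. Fell showed that $\SL_3(\C)$ has neither property. This leaves two problems. For which pairs $(G,H)$ is $j_H$ injective, and which groups have Fell's properties?

The closest earlier work is by Bekka and Valette~\cite{BV}. They prove that an almost connected group has (WF3) if and only if it is amenable. They also prove that $j_\Gamma$ is not injective for lattices $\Gamma$ in noncompact simple Kazhdan groups and for many lattices in $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$, and they conjecture this for all lattices in noncompact semisimple Lie groups. Bekka~\cite{Bekka} treats lattices in simple Lie groups in general. In the positive direction, Henrichs~\cite{Henrichs} and Cowling and Rodway~\cite{CR} extend positive definite functions from closed subgroups of groups with small invariant neighbourhoods, so that these groups have (WF3). Here we remove the assumption of finite covolume from the first problem and the assumption of almost connectedness from the second.

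Section~\ref{sec:prelim} recalls Fell's properties and collects some tools. Section~\ref{sec:isotropy} proves weak Frobenius reciprocity for a closed subgroup of a Lie group whose isotropy representation has amenable closure.

Section~\ref{sec:infinity} contains our main tool for the converse direction. Suppose that a finite-dimensional representation of a subgroup is a limit of restrictions of representations of~$G$. Then either it occurs in such a restriction, or the approximating vectors escape to infinite frequency. In the second case, they leave behind an invariant probability measure on the sphere in the dual of the Lie algebra.

In Section~\ref{sec:semisimple}, we use this to answer Rieffel's question for all discrete subgroups $\Gamma$ of connected simple Lie groups with finite centre:
\[
  j_\Gamma \text{ is injective} \iff \Gamma \text{ is amenable}
\]
(Corollary~\ref{cor:discrete}). The substantial new case is that of subgroups of infinite covolume in $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$. We also show that $j_\Gamma$ is never injective for a Zariski dense subgroup of a connected semisimple Lie group without compact factors (Theorem~\ref{the:Zariski}). Here the centre may be infinite and $\Gamma$ need not be closed.

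Section~\ref{sec:proLie} solves Fell's problem for (WF2) in the class of pro-Lie groups, which contains all Lie groups and all almost connected groups. For a Lie group $G$ with Lie algebra~$\g$, the answer is
\[
  G \text{ has (WF2)} \iff \text{the closure of } \Ad(G) \text{ in } \GL(\g) \text{ is amenable}
\]
(Theorem~\ref{the:main}). If the identity component is compact, the same condition characterises (WF3).

Section~\ref{sec:plane} decides (WF3) for the groups $\R^2\rtimes\Lambda$ with $\Lambda\subseteq\SL_2(\R)$. The answer depends on the arithmetic of~$\Lambda$, and it gives Lie groups with (WF3) but without (WF2).

Three cases are not settled here. We do not prove the conjecture of Bekka and Valette for groups with compact factors; Remark~\ref{rem:compact} explains the obstacle. We do not characterise (WF3) for all Lie groups. And we do not treat totally disconnected groups that are not pro-Lie.

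\section{Weak containment and subgroups}
\label{sec:prelim}

All representations of groups are unitary and strongly continuous. Lie groups are real and finite-dimensional and may have any number of components. We write $\sigma\prec\pi$ if $\sigma$ is weakly contained in~$\pi$, and we use the basic properties of this relation and of amenability in \cite[Appendices E--G]{BHV} without further comment.

\begin{definition}[Fell]
A locally compact group $G$ has property (WF2) if $\sigma\prec(\Ind_H^G\sigma)|_H$ for every closed subgroup $H$ and every irreducible representation $\sigma$ of~$H$. It has property (WF3) if for all such $H$ and $\sigma$ there is a representation $\pi$ of $G$ with $\sigma\prec\pi|_H$.
\end{definition}

Clearly, (WF2) implies (WF3). The kernel of $j_H$ is the intersection of the kernels of all restrictions~$\pi|_H$. So $j_H$ is injective if and only if every representation of $H$ is weakly contained in such a restriction. The map $j_\Gamma$ and this criterion also make sense for an arbitrary subgroup $\Gamma\subseteq G$ with the discrete topology. If $j_\Gamma$ is injective and $F\subseteq\Gamma$, then $j_F$ is injective because $\sigma$ is contained in $(\Ind_F^\Gamma\sigma)|_F$.

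\begin{lemma}
\label{lem:permanence}
Property \textup{(WF3)} passes to closed subgroups and to quotients by compact normal subgroups. Property \textup{(WF2)} passes to quotients by closed normal subgroups.
\end{lemma}

\begin{proof}
The claim about subgroups is immediate. Let $N$ be a closed normal subgroup, let $H\supseteq N$ be a closed subgroup, and let $\sigma$ be a representation of $H/N$. The inflation of $\Ind_{H/N}^{G/N}\sigma$ to $G$ is $\Ind_H^G\sigma$. This gives the claim about (WF2). Now let $N$ be compact and $\sigma\prec\pi|_H$. The Haar measure of $N$ is a central projection in $\Mult(\Cst(H))$. It acts as the identity in $\sigma$ and as the projection onto the $N$-fixed vectors in~$\pi$. So $\sigma$ is weakly contained in the restriction of the subrepresentation of $\pi$ on these vectors, which is a representation of~$G/N$.
\end{proof}

A locally compact group is \emph{pro-Lie} if every identity neighbourhood contains a compact normal subgroup $N$ such that $G/N$ is a Lie group. We call these groups $G/N$ its \emph{Lie quotients}.

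\begin{lemma}
\label{lem:proLie}
A pro-Lie group has \textup{(WF2)} if and only if all its Lie quotients have \textup{(WF2)}.
\end{lemma}

\begin{proof}
One direction is in Lemma~\ref{lem:permanence}. For the other, let $\sigma$ be an irreducible representation of a closed subgroup~$H$. If $N$ is small enough, then $H\cap N$ has a nonzero fixed vector. Since $H\cap N$ is normal in~$H$, it then acts trivially. So $\sigma$ extends to an irreducible representation $\bar\sigma$ of $HN$ that is trivial on~$N$. The compact space $HN/H$ carries an invariant probability measure. Hence $\bar\sigma$ is contained in $\Ind_H^{HN}\sigma\cong\bar\sigma\otimes L^2(HN/H)$, and $\Ind_{HN}^G\bar\sigma$ is contained in $\Ind_H^G\sigma$. Property (WF2) for $G/N$ gives $\bar\sigma\prec(\Ind_{HN}^G\bar\sigma)|_{HN}$. It remains to restrict to~$H$.
\end{proof}

Let $A\subseteq G$ be a closed Abelian normal subgroup and let $\pi$ be a representation of~$G$. A unit vector $\xi$ has a spectral measure $\mu_\xi$ on the dual group~$\widehat A$. It satisfies
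\begin{equation}
\label{eq:spectral}
  \mu_{\pi(g)\xi}=g_*\mu_\xi,\qquad
  \|\mu_\xi-\mu_\eta\|\le 2\|\xi-\eta\|
\end{equation}
for $g\in G$ and unit vectors $\xi,\eta$. Here the norm of a measure is its total variation. We call a sequence of probability measures $(\mu_n)$ \emph{almost $F$-invariant} for a group $F$ if $\|\gamma_*\mu_n-\mu_n\|\to0$ for all $\gamma\in F$. If a character $\sigma$ of a countable discrete subgroup $H$ is weakly contained in $\pi|_H$, then there are unit vectors $\xi_n$ with $\|\pi(h)\xi_n-\sigma(h)\xi_n\|\to0$ for all $h\in H$. By~\eqref{eq:spectral}, their spectral measures are almost $H$-invariant. We are going to use this as in the usual proofs of relative property~(T).

Let $G$ be a connected semisimple Lie group without compact factors. A subgroup $\Gamma$ is \emph{Zariski dense} if $\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$. An element $\gamma$ is \emph{loxodromic} if $\Ad(\gamma)=m\exp(\ad X)$, where $X$ lies in an open Weyl chamber and $m$ lies in a compact subgroup that fixes~$X$.

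\begin{theorem}[Benoist~\cite{Benoist}]
\label{the:Benoist}
Let $G$ be a nontrivial connected semisimple Lie group with trivial centre and without compact factors. Any Zariski dense subgroup of $G$ contains a discrete, Zariski dense, non-Abelian free subgroup whose nontrivial elements are loxodromic.
\end{theorem}

\begin{lemma}
\label{lem:free}
Let $V$ be a finite-dimensional real vector space and let $\varrho\colon G\to\GL(V)$ be a continuous homomorphism such that the closure of $\varrho(G)$ is not amenable. Then $G$ contains a discrete, finitely generated, non-Abelian free subgroup that $\varrho$ maps injectively onto a discrete subgroup of $\GL(V)$.
\end{lemma}

\begin{proof}
The group of real points of the Zariski closure of $\varrho(G)$ is not amenable, and it has finitely many components. So its identity component has a noncompact simple quotient with trivial centre. A subgroup of finite index in $G$ has Zariski dense image in this quotient. By Theorem~\ref{the:Benoist}, this image contains a discrete free group of rank~$2$. Lifts of its generators to $G$ generate the required subgroup.
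\end{proof}

\section{Subgroups with amenable isotropy representation}
\label{sec:isotropy}

Let $G$ be a Lie group and $H$ a closed subgroup, with Lie algebras $\g$ and~$\h$. The adjoint action induces the \emph{isotropy representation} $\vartheta\colon H\to\GL(\g/\h)$. The following proposition uses the standard device of concentrating vectors near the base point of $G/H$; compare \cite{Fell,LR}.

\begin{proposition}
\label{pro:isotropy}
If the closure of $\vartheta(H)$ is amenable, then $\sigma\prec(\Ind_H^G\sigma)|_H$ for every representation $\sigma$ of~$H$. In particular, $j_H$ is injective. This applies if $H$ is amenable, if $H$ is open, or if the closure of $\Ad(G)$ in $\GL(\g)$ is amenable.
\end{proposition}

\begin{proof}
Identify $\g/\h$ with a linear complement $E$ of $\h$ in~$\g$, and let $d=\dim E$. Let $\kappa$ be the representation of $\GL(E)$ on $L^2(E)$ defined by
\[
  (\kappa(s)f)(Y)=|\det s|^{-1/2}f(s^{-1}Y).
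\]
Let $S$ be the closure of $\vartheta(H)$. Reiter's condition gives probability densities on $S$ that are almost left invariant in~$L^1$, uniformly on compact subsets. Convolve them with a fixed probability density on $E$ and take square roots. This produces almost invariant unit vectors for $\kappa|_S$, which we may approximate by unit vectors in $C_c(E)$.

The map $X\mapsto\exp(X)H$ is a chart for $G/H$ near $0\in E$. Fix a compact subset $K\subseteq H$. For $h\in K$ and small $X\in E$, we may write
\[
  h\exp(X)=\exp(\alpha_h(X))\,\beta_h(X),
  \qquad \alpha_h(X)\in E,\quad \beta_h(X)\in H.
\]
Both factors are smooth in $(h,X)$, and $\alpha_h(0)=0$, $D\alpha_h(0)=\vartheta(h)$, $\beta_h(0)=h$. We realise $\pi=\Ind_H^G\sigma$ on half-densities with values in $G\times_H\Hils_\sigma$. A vector supported close to the base point then becomes a function $\zeta\colon E\to\Hils_\sigma$, and
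\[
  \langle\zeta,\pi(h)\zeta\rangle
  =\int_E\bigl\langle\zeta(\alpha_h(X)),\sigma(\beta_h(X))\zeta(X)\bigr\rangle\,
   |\det D\alpha_h(X)|^{1/2}\,\diff X.
\]
Let $f\in C_c(E)$, $v\in\Hils_\sigma$ and $\zeta_t(X)=t^{-d/2}f(X/t)\,v$ for small $t>0$. We substitute $X=tY$. Since $\alpha_h(tY)/t$ converges to $\vartheta(h)Y$, we get
\[
  \lim_{t\to0}\langle\zeta_t,\pi(h)\zeta_t\rangle
  =\langle f,\kappa(\vartheta(h))f\rangle\cdot\langle v,\sigma(h)v\rangle,
\]
uniformly for $h\in K$. The first factor can be made arbitrarily close to $1$ on~$K$. Thus $\sigma\prec\pi|_H$.

If $H$ is open, then $E=0$. In the other two cases, $S$ contains a dense continuous image of an amenable group, namely, of $H$ or of the closure of $\Ad(H)$. So $S$ is amenable.
\end{proof}

\section{Invariant measures at infinite frequency}
\label{sec:infinity}

Let $G$ be a connected Lie group of positive dimension. Let $u_g\in\Mult(\Cst(G))$ for $g\in G$ be the canonical unitaries. We extend representations of $\Cst(G)$ to multipliers without changing notation. Let $S\g^*$ be the sphere of rays in~$\g^*$, equipped with the coadjoint action.

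We need the pseudodifferential extension of the full group $\Cst$-algebra. It is a special case of the corresponding extension for Lie groupoids (see \cite{Vassout,DS}). Let $\Psi^m$ be the space of compactly supported convolution kernels of classical invariant pseudodifferential operators of order~$m$ on~$G$. An element $P\in\Psi^m$ has a principal symbol $\symb(P)$, which is homogeneous of degree $m$ on $\g^*\setminus\{0\}$. Every smooth homogeneous function occurs in this way, and the symbol map is multiplicative for convolution. Elements of $\Psi^m$ belong to $\Cst(G)$ if $m<0$ and to $\Mult(\Cst(G))$ if $m=0$. Let $\Psi$ be the norm closure of~$\Psi^0$. Then there is an exact sequence of $\Cst$-algebras
\begin{equation}
\label{eq:extension}
  0\to\Cst(G)\to\Psi\xrightarrow{\ \symb\ }C(S\g^*)\to0.
\end{equation}
This construction is natural for automorphisms of~$G$. Therefore, conjugation by $u_g$ preserves $\Psi$ and induces the coadjoint action of $g$ on $C(S\g^*)$.

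The measure in the next proposition is a relative of Howe's wave front set of a representation~\cite{Howe}.

\begin{proposition}
\label{pro:dichotomy}
Let $\Pi$ be a representation of~$G$. Let $\Gamma\subseteq G$ be a subgroup with the discrete topology and let $\varrho$ be a finite-dimensional irreducible representation of $\Gamma$ with $\varrho\prec\Pi|_\Gamma$. Then at least one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $\varrho$ is a subrepresentation of $\pi|_\Gamma$ for some representation $\pi$ of~$G$;
\item[\textup{(2)}] there is a $\Gamma$-invariant probability measure $\nu$ on $S\g^*$ such that $\symb(P)$ vanishes on the support of $\nu$ whenever $P\in\Psi$ and $\Pi(P^*P)\le\Pi(a^*a)$ for some $a\in\Cst(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assumption says that $\varrho$ defines a representation of the $\Cst$-algebra generated by $\Pi(\Gamma)$. This is a unital subalgebra of $\Pi(\Mult(\Cst(G)))$. A representation of a $\Cst$-subalgebra extends to the whole algebra on a larger Hilbert space \cite[2.10.2]{Dixmier}. So there is a unital representation $\tau$ of $\Mult(\Cst(G))$ on a Hilbert space~$\Hils$ that factors through $\Pi(\Mult(\Cst(G)))$, together with a subspace $E\subseteq\Hils$ on which $\gamma\mapsto\tau(u_\gamma)$ restricts to~$\varrho$.

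Let $p$ be the projection onto the closed linear span of $\tau(\Cst(G))\Hils$. It commutes with the range of $\tau$ because $\Cst(G)$ is an ideal. On $p\Hils$, the representation $\tau$ is the unique extension of a nondegenerate representation of $\Cst(G)$. Hence $\pi(g)=\tau(u_g)|_{p\Hils}$ is a continuous representation of~$G$. If $pE\ne0$, then $p|_E$ is a nonzero intertwiner from $\varrho$ to $\pi|_\Gamma$, and (1) holds.

Assume now that $pE=0$. Let $e_1,\dots,e_n$ be an orthonormal basis of $E$ and let
\[
  \omega(x)=\frac1n\sum_{i=1}^n\langle e_i,\tau(x)e_i\rangle.
\]
This state vanishes on $\Cst(G)$. It is invariant under conjugation by $u_\gamma$ for $\gamma\in\Gamma$ because $E$ is $\Gamma$-invariant. By~\eqref{eq:extension}, its restriction to $\Psi$ comes from a $\Gamma$-invariant probability measure $\nu$ on $S\g^*$. Let $P$ and $a$ be as in~(2). Since $\tau$ factors through~$\Pi$, we get
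\[
  \int|\symb(P)|^2\,\diff\nu=\omega(P^*P)\le\omega(a^*a)=0.\qedhere
\]
\end{proof}

\section{Subgroups of semisimple Lie groups}
\label{sec:semisimple}

\subsection{Closed subgroups of simple groups}

Let $G$ be a connected noncompact simple Lie group with finite centre. We shall use four known results.
\begin{enumerate}
\item[(a)] If $G$ has real rank at least~$2$, then it has property~(T) (see~\cite{BHV}).
\item[(b)] If a representation of $G$ does not weakly contain the trivial representation, then one of its tensor powers is weakly contained in the regular representation~$\lambda_G$ (Cowling~\cite{Cowling}, Moore~\cite{Moore}).
\item[(c)] The matrix coefficients of a representation of $G$ without nonzero fixed vectors vanish at infinity (Howe and Moore~\cite{HM}).
\item[(d)] If $G$ has real rank~$1$, then the stabiliser of a probability measure on the boundary of its symmetric space is amenable (see \cite[Section~3.2]{Zimmer}).
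\end{enumerate}

\begin{theorem}
\label{the:simple}
Let $H\subseteq G$ be a closed subgroup that is not amenable. Let $\varrho$ be a finite-dimensional irreducible representation of $H$ that is weakly contained in the restriction of a representation of~$G$. Then $\varrho$ is trivial.
\end{theorem}

\begin{proof}
We first split the unitary dual $\widehat G$ into two parts. If $G$ has real rank at least~$2$, let $U\subseteq\widehat G$ consist of the trivial representation. If $G$ has real rank~$1$, choose $f\in C_c^\infty(G)$ with $\int f=1$ and let
\[
  U=\{\pi\in\widehat G : \|\pi(f)\|>1/2\}.
\]
Let $\Pi$ and $\Pi'$ be the direct sums of the irreducible representations in $U$ and in its complement, respectively. Then $\Pi'$ does not weakly contain the trivial representation. This follows from~(a) in the first case and from $\|\Pi'(f)\|\le1/2$ in the second.

Any representation of $G$ is weakly contained in $\Pi\oplus\Pi'$. Since $\varrho$ is irreducible, it follows that $\varrho\prec\Pi|_H$ or $\varrho\prec\Pi'|_H$. In the latter case, (b) gives $m\ge1$ with $\varrho^{\otimes m}\prec\lambda_G|_H\prec\lambda_H$. The tensor product of $\varrho^{\otimes m}$ with its conjugate contains the trivial representation, and it is also weakly contained in~$\lambda_H$. This is impossible because $H$ is not amenable. So $\varrho\prec\Pi|_H$. This finishes the proof if the real rank is at least~$2$.

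Let $G$ have real rank~$1$. Weak containment for $H$ implies weak containment for $H$ with the discrete topology. So Proposition~\ref{pro:dichotomy} applies. We are going to rule out its second alternative.

View the Casimir element $\Omega$ as a distribution supported at the identity. It belongs to~$\Psi^2$. We identify $\g^*$ with $\g$ through the Killing form~$B$. Then the principal symbol of $\Omega$ is $X\mapsto B(X,X)$, up to sign. In each $\pi\in\widehat G$, the element $\Omega$ acts by a scalar~$c_\pi$. If $\pi\in U$, then
\[
  |c_\pi|/2\le|c_\pi|\cdot\|\pi(f)\|=\|\pi(\Omega*f)\|\le\|\Omega*f\|_1.
\]
So $|c_\pi|\le C$ for a constant $C$ and all $\pi\in U$. Choose $Q\in\Psi^{-2}$ with nowhere vanishing principal symbol and let $P=Q*\Omega\in\Psi^0$. Then $Q\in\Cst(G)$ and $\pi(P)=c_\pi\pi(Q)$ for all $\pi\in\widehat G$. Hence
\[
  \Pi(P^*P)\le C^2\,\Pi(Q^*Q).
\]
The measure $\nu$ in Proposition~\ref{pro:dichotomy}(2) would therefore be supported on the set $Z$ of rays of nonzero $X\in\g$ with $B(X,X)=0$.

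Fix such an~$X$. If the one-parameter group $\exp(\R X)$ were relatively compact, then $\ad X$ would be diagonalisable with purely imaginary eigenvalues, not all zero. This would force $B(X,X)<0$. So $\exp(X)$ is a parabolic or hyperbolic isometry of the symmetric space, and $\exp(\R X)$ fixes exactly one or two boundary points. The uniform probability measure on these points depends only on the ray of~$X$, and it defines a $G$-equivariant Borel map from $Z$ to the probability measures on the boundary. Integrating this map against $\nu$ gives an $H$-invariant probability measure on the boundary. This contradicts~(d).

Thus $\varrho$ is a subrepresentation of $\pi|_H$ for a representation $\pi$ of~$G$. The closed subgroup $H$ is not compact. So the matrix coefficients of a finite-dimensional representation of $H$ cannot all vanish at infinity. By~(c), the subspace that carries $\varrho$ consists of $G$-fixed vectors. So $\varrho$ is trivial.
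\end{proof}

\begin{corollary}
\label{cor:discrete}
Let $\Gamma$ be a discrete subgroup of a connected simple Lie group with finite centre. Then $j_\Gamma$ is injective if and only if $\Gamma$ is amenable.
\end{corollary}

\begin{proof}
If $\Gamma$ is amenable, then Proposition~\ref{pro:isotropy} applies. Otherwise, the ambient group is noncompact, and $\Gamma$ contains a non-Abelian free subgroup $F$ by the Tits alternative~\cite{Tits}. By Theorem~\ref{the:simple}, no nontrivial character of $F$ is weakly contained in a restriction. So $j_F$ is not injective, and neither is~$j_\Gamma$.
\end{proof}

\subsection{Zariski dense subgroups}

\begin{theorem}
\label{the:Zariski}
Let $G$ be a nontrivial connected semisimple Lie group without compact factors and with arbitrary centre. Let $\Gamma$ be a Zariski dense subgroup, equipped with the discrete topology. The only finite-dimensional irreducible representation of $\Gamma$ that is weakly contained in the restriction of a representation of $G$ is the trivial one. The map $j_\Gamma$ is not injective.
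\end{theorem}

\begin{proof}
By Theorem~\ref{the:Benoist}, there is a loxodromic element $\gamma\in\Gamma$. Write $\Ad(\gamma)=m\exp(\ad X)$ as above.

We first show that there is no $\Gamma$-invariant probability measure on $S\g^*$. This is Furstenberg's argument for the Borel Density Theorem. Such a measure would give an invariant probability measure $\nu$ on the projective space of $\g^*\cong\g$. Under the positive powers of~$\gamma$, the line through a vector $v$ approaches the lines in the highest eigenspace of $\ad X$ in which $v$ has a nonzero component. So a recurrent line lies in an eigenspace of $\ad X$. By Poincar\'e recurrence, $\exp(\R X)$ fixes the support of $\nu$ pointwise. The Lie algebra of the pointwise stabiliser of this support is invariant under $\Ad(\Gamma)$. By Zariski density, it is an ideal. It contains~$X$, which has a nonzero component in each simple factor. So it is all of~$\g$, and $G$ fixes a line in~$\g$. This is impossible.

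Let $\varrho$ be a finite-dimensional irreducible representation of $\Gamma$ that is weakly contained in a restriction. By Proposition~\ref{pro:dichotomy}, it is realised on a subspace $E$ of a representation $\pi$ of~$G$. Let $\xi\in E$ be an eigenvector of $\pi(\gamma)$. Let $Y\in\g$ lie in an eigenspace of $\ad X$ for a nonzero eigenvalue. Then $\gamma^n\exp(Y)\gamma^{-n}$ converges to $1$ for $n\to\infty$ or for $n\to-\infty$, and
\[
  \|\pi(\exp Y)\xi-\xi\|=\|\pi(\gamma^n\exp(Y)\gamma^{-n})\xi-\xi\|
\]
for all $n\in\Z$. So $\exp(Y)$ fixes~$\xi$; this is Mautner's Lemma. These elements generate $G$ because there are no compact factors. Since $E$ is spanned by eigenvectors of $\pi(\gamma)$, the representation $\varrho$ is trivial.

Finally, Theorem~\ref{the:Benoist} gives a Zariski dense free subgroup of $\Ad(\Gamma)$, and this lifts to a free subgroup $F\subseteq\Gamma$. We apply the first claim to a nontrivial character of~$F$. It follows that $j_F$ and $j_\Gamma$ are not injective.
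\end{proof}

\begin{remark}
\label{rem:compact}
Compact factors cause a difficulty of another kind. Let $\Gamma\subseteq\SL_2(\R)$ be a free lattice and let $\alpha\colon\Gamma\to\mathrm{SU}(2)$ be a homomorphism. The graph of $\alpha$ is a lattice in $\SL_2(\R)\times\mathrm{SU}(2)$. Its canonical map is injective if the irreducible representations of $\mathrm{SU}(2)$ pull back to a dense subset of~$\widehat\Gamma$. Ruling this out for all $\alpha$ is a weak form of the spectral gap problem for dense subgroups of $\mathrm{SU}(2)$ (see~\cite{GJS}), and we do not know how to do it.
\end{remark}

\section{Weak Frobenius reciprocity for pro-Lie groups}
\label{sec:proLie}

\subsection{Formulation of the main result}

\begin{theorem}
\label{the:main}
Let $G$ be a pro-Lie group. The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $G$ has \textup{(WF2)};
\item[\textup{(2)}] the closure of $\Ad(L)$ is amenable for every Lie quotient $L$ of~$G$.
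\end{enumerate}
If the identity component of $G$ is compact, then these conditions are also equivalent to \textup{(WF3)}. If $G$ is a Lie group, then it suffices to check \textup{(2)} for $L=G$.
\end{theorem}

The proof will reduce to a normal subgroup that is semisimple, a vector group or a torus. The first case is covered by Theorem~\ref{the:Zariski}. We treat the other two cases next. They require different test subgroups, and only the torus obstructs (WF3) in general.

\subsection{Normal vector subgroups}

\begin{proposition}
\label{pro:vector}
Let $G$ be a Lie group with a closed normal subgroup $V\cong\R^d$. Let $\varrho\colon G\to\GL(V)$ be the conjugation action. If the closure of $\varrho(G)$ is not amenable, then $G$ does not have \textup{(WF2)}.
\end{proposition}

\begin{proof}
Choose a free subgroup $F\subseteq G$ as in Lemma~\ref{lem:free}. Then $F\cap V=\{1\}$. The subgroup $FV$ is closed because $\ker\varrho$ is open in the closed subgroup $\varrho^{-1}(\varrho(F))$ and meets $FV$ in~$V$. So $G/F\to G/FV$ is a locally trivial bundle, and $V$ acts simply transitively on its fibres. It follows that the restriction of $L^2(G/F)$ to $V$ is a multiple of the regular representation. Hence the spectral measures of all its vectors are absolutely continuous on $\widehat V\cong V^*$.

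Assume that $G$ has (WF2). Then the trivial representation of $F$ is weakly contained in $L^2(G/F)|_F$. By~\eqref{eq:spectral}, there is an almost $F$-invariant sequence $(\mu_n)$ of absolutely continuous probability measures on~$V^*$. The product measures $\mu_n^{\otimes d}$ are almost $F$-invariant as well. By absolute continuity, they are carried by the set of bases of~$V^*$. The group $F$ acts freely and properly on this set because $\varrho|_F$ is injective with discrete image. A Borel fundamental domain gives an $F$-equivariant Borel map from the set of bases to~$F$. Pushing forward along this map, we get an almost invariant sequence of probability measures on~$F$. This makes $F$ amenable, a contradiction.
\end{proof}

\subsection{Normal tori}

Here the trivial representation is useless as a test because the Haar measure on a torus is invariant under all automorphisms. We enlarge the test subgroup by a finite subgroup of the torus instead.

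We use the following theorem of Bekka and Guivarc'h~\cite{BG}. Let a countable group $F$ act on a torus $T$ by automorphisms. If $\ell^2(\widehat T\setminus\{0\})$ has almost invariant vectors, then $T$ has a nontrivial $F$-invariant quotient torus on which $F$ acts through an amenable group.

\begin{proposition}
\label{pro:torus}
Let $G$ be a Lie group with a closed normal torus~$T$. If the image of $G$ in $\operatorname{Aut}(T)$ is not amenable, then $G$ does not have \textup{(WF3)}.
\end{proposition}

\begin{proof}
The group $\operatorname{Aut}(T)$ is discrete in the general linear group of the Lie algebra of~$T$. So Lemma~\ref{lem:free} gives a discrete free subgroup $F\subseteq G$ that acts faithfully on~$T$. Then $TF\cong T\rtimes F$ is a closed subgroup. Choose a maximal chain of $F$-invariant subtori. The elements of $F$ that act trivially on all subquotients of this chain form a nilpotent group. So the image of $F$ in the automorphism group of some subquotient is not amenable. By Lemma~\ref{lem:permanence}, we may replace $T$ by this subquotient and $G$ by $T\rtimes F$. Now every nontrivial invariant quotient torus of $T$ is a quotient by a finite subgroup, and $F$ acts on it through a nonamenable group. Therefore, $\widehat T\setminus\{0\}$ carries no almost $F$-invariant sequence of probability measures: their square roots would contradict the theorem above.

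Let $A=\{t\in T: t^2=1\}$, and let $F'\subseteq F$ be the kernel of the action on~$A$. This is a normal subgroup of finite index. Choose a nontrivial character $\chi$ of $A$ and define a character of the discrete subgroup $H=A\times F'$ by $\sigma(a,\gamma)=\chi(a)$.

Assume that $\sigma\prec\pi|_H$ for a representation $\pi$ of~$G$. Then there are unit vectors $\xi_n$ with $\|\pi(h)\xi_n-\sigma(h)\xi_n\|\to0$ for all $h\in H$. The projection onto the $\chi$-eigenspace of $A$ commutes with $\pi(H)$. After applying it and normalising, we may assume that each $\xi_n$ lies in this eigenspace. Then the spectral measures of $\xi_n$ are carried by $\widehat T\setminus\{0\}$, and they are almost $F'$-invariant. Averaging them over coset representatives for $F/F'$ gives an almost $F$-invariant sequence on $\widehat T\setminus\{0\}$. This is a contradiction.
\end{proof}

\subsection{Proof of the main result}

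\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
Lemmas \ref{lem:permanence} and~\ref{lem:proLie} reduce all claims to the following ones for a Lie group~$G$. If the closure of $\Ad(G)$ is amenable, then $G$ has (WF2). If it is not amenable, then $G$ does not have (WF2), nor does it have (WF3) if its identity component $G_0$ is compact. Here we use that the Lie quotients of a group with compact identity component have compact identity components.

The first claim is in Proposition~\ref{pro:isotropy}. So assume that the closure of $\Ad(G)$ is not amenable. There is a series
\[
  G_0=B_0\supseteq B_1\supseteq\dots\supseteq B_n=\{1\}
\]
of closed, connected, normal subgroups of $G$ such that each $B_i/B_{i+1}$ is semisimple, a vector group or a torus. To build it, take the solvable radical of $G_0$ and its closed derived series, and then insert the preimage of the maximal torus of each Abelian subquotient.

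The Lie algebras of the groups $B_i$ form an $\Ad(G)$-invariant flag. The linear maps that preserve this flag and act trivially on its subquotients form a nilpotent group. If the closure of the image of $G$ were amenable on each subquotient, then $\Ad(G)$ would therefore be contained in a closed amenable subgroup of $\GL(\g)$. So there is $i$ such that the image of $G$ in the general linear group of the Lie algebra of $A=B_i/B_{i+1}$ has nonamenable closure. By Lemma~\ref{lem:permanence}, we may replace $G$ by $G/B_{i+1}$. This is also allowed for (WF3) if $G_0$ is compact because then $B_{i+1}$ is compact. Now $A$ is a closed normal subgroup of~$G$.

Suppose that $A$ is semisimple. The automorphism group of its Lie algebra is not compact. So the closed connected normal subgroup $A'\subseteq A$ that corresponds to the noncompact simple factors is nontrivial. By Theorem~\ref{the:Benoist}, the adjoint group of $A'$ contains a discrete, Zariski dense, free subgroup. This lifts to a discrete subgroup of~$A'$. By Theorem~\ref{the:Zariski}, $A'$ does not have (WF3), and then neither does~$G$.

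If $A$ is a torus, then $G$ does not have (WF3) by Proposition~\ref{pro:torus}. If $A$ is a vector group, then $G$ does not have (WF2) by Proposition~\ref{pro:vector}. This last case does not occur if $G_0$ is compact.
\end{proof}

\section{Groups of affine transformations of the plane}
\label{sec:plane}

Let $\Lambda$ be a subgroup of $\SL_2(\R)$, equipped with the discrete topology, and let $G=\R^2\rtimes\Lambda$. By Theorem~\ref{the:main}, $G$ has (WF2) if and only if the closure of $\Lambda$ in $\SL_2(\R)$ is amenable. The criterion for (WF3) is quite different.

\begin{theorem}
\label{the:plane}
The group $\R^2\rtimes\Lambda$ has \textup{(WF3)} if and only if every subgroup of $\Lambda$ that preserves a lattice in $\R^2$ is amenable.
\end{theorem}

\begin{proof}
Assume first that the condition on $\Lambda$ holds. Let $H\subseteq G$ be a closed subgroup, let $N=H\cap\R^2$, and let $q\colon G\to\Lambda$ be the quotient map.

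If $N=\R^2$, then $H$ is open and Proposition~\ref{pro:isotropy} applies. If $N=0$, then $H$ is discrete and $q$ identifies it with a subgroup of~$\Lambda$. Any representation $\sigma$ of $H$ is then contained in the restriction of $(\Ind_{q(H)}^\Lambda\sigma)\circ q$. In the remaining cases, $N$ is a lattice, or its linear span or its identity component is a line. The group $q(H)$ preserves this lattice or this line. It is amenable, by assumption in the first case and because it is solvable in the second. So $H$ is amenable, and Proposition~\ref{pro:isotropy} applies again. Thus $G$ has (WF3).

Conversely, let $\Lambda'\subseteq\Lambda$ be a nonamenable subgroup that preserves a lattice~$N$. Then $\Lambda'$ is discrete in $\SL_2(\R)$. After passing to a subgroup of finite index, we may assume that it acts trivially on $N/2N$. A nontrivial character $\chi$ of $N/2N$ then defines a character $\sigma(n,\gamma)=\chi(n)$ of the discrete subgroup $H=N\rtimes\Lambda'$.

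Suppose that $\sigma\prec\pi|_H$ for a representation $\pi$ of~$G$. Choose unit vectors $\xi_k$ with $\|\pi(h)\xi_k-\sigma(h)\xi_k\|\to0$ for all $h\in H$. Their spectral measures $\mu_k$ on the dual of $\R^2$ are almost $\Lambda'$-invariant. There is $n\in N$ with $\chi(n)=-1$. Then $\|\pi(n)\xi_k+\xi_k\|\to0$, which forces $\mu_k(\{0\})\to0$. Restrict $\mu_k$ to the complement of $0$ and push it forward to the projective line. Any weak$^*$ limit point of these measures is a $\Lambda'$-invariant probability measure. This contradicts~(d) in Section~\ref{sec:semisimple}.
\end{proof}

\begin{example}
Let $D$ be a quaternion division algebra over $\Q$ with $D\otimes_\Q\R\cong\mathrm M_2(\R)$. Let $\Lambda$ be the group of elements of reduced norm $1$ in an order in~$D$. This is a cocompact lattice in $\SL_2(\R)$. So $\R^2\rtimes\Lambda$ does not have (WF2).

A non-Abelian subgroup of $\Lambda$ spans $D$ over $\Q$ because all proper subalgebras of $D$ are commutative. If it preserved a lattice~$N$, then $D$ would act on the two-dimensional rational vector space $N\otimes\Q$. This is impossible because $D$ is a division algebra of dimension~$4$. By Theorem~\ref{the:plane}, $\R^2\rtimes\Lambda$ has (WF3). Thus (WF3) does not imply (WF2), even for compactly generated Lie groups. In contrast, $\R^2\rtimes\SL_2(\Z)$ has neither property.
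\end{example}

\end{document}
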